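\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth rigidity of 3D contact Axiom A flows]{A short proof of smooth rigidity\\ for 3D contact Axiom A flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Florio and Leguil: if two basic sets of $3$-dimensional contact Axiom A flows are orbit equivalent, and corresponding closed orbits have equal periods, then they are smoothly conjugate by a map which preserves the contact form. A single limit of temporal displacements shows that the conjugacy is \emph{linear} in the linearizing coordinates of stable and unstable leaves. No preliminary $\cC^1$ estimate, regularity of holonomies or bootstrap is needed.
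\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, statement of the results}

A conjugacy between two hyperbolic systems is usually no better than H\"older continuous, and the \emph{rigidity} problem asks what forces it to be smooth. For Anosov systems of low dimension, the work of de la Llave, Marco and Moriy\'on shows that it suffices to match the eigenvalues at periodic points (see \cite{dlL} and its references). For \emph{contact} flows, the periods alone are enough. Feldman and Ornstein \cite{FO} discovered this for Anosov flows in dimension three, and related ideas appear in Otal's proof \cite{Otal} that the marked length spectrum determines a negatively curved surface. Higher-dimensional versions are due to Hamenst\"adt \cite{Ham} and to Gogolev and Rodriguez Hertz \cite{GRH1,GRH2}.

Florio and Leguil \cite{FL}, motivated by open dispersing billiards, extended the result of Feldman and Ornstein to basic sets of Axiom A flows. Their proof has two stages. They first show that the conjugacy is $\cC^{1,\beta}$, using Markov families, periodic approximations of small quadrilaterals, and the $\cC^{1,\beta}$ regularity of holonomies \cite{PR}. They then raise the regularity, by comparing equilibrium states with Hausdorff measures on leaves and adapting the bootstrap of \cite{dlL}. Each stage ends with the version of Journ\'e's lemma \cite{J} proved for Cantor sets by Nicol and T\"or\"ok \cite{NT}. The recent proofs in the Anosov case \cite{GRH1,GRH2} also have two stages. They use the differentiability of the invariant foliations and the inverse function theorem to get a first derivative, and afterwards deduce from the uniqueness of normal forms that the conjugacy is linear in linearizing coordinates.

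In this note we obtain the linearity directly from continuity. Use linearizing coordinates $v,w\in\R$ on the stable and unstable leaves of a point, normalized so that $d\alpha(v,w)=vw$, where $\alpha$ is the contact form. Let $\Delta(v,w)$ be the time by which the quadrilateral with sides $v,w$ fails to close. Both $\Delta(v,w)$ and $vw$ are invariant under the flow, and the flow turns a thin quadrilateral into a tiny one with equal sides. For the latter, Stokes' formula shows that the two quantities have ratio close to $1$. Hence $\Delta(v,w)\sim vw$ as $w\to0$, \emph{with $v$ fixed}. A conjugacy acts on the two leaves by maps $h^s,h^u$ and preserves $\Delta$, so that
\[
\frac{h^s(v)}{v}=\lim_{w\to0}\frac{w}{h^u(w)}.
\]
The right-hand side does not depend on $v$, and thus $h^s$ is linear.

The tools are known. The estimate of $\Delta$ by $d\alpha$ is a weak form of the one given by Liverani \cite[Appendix B]{Liv}, following Katok and Burns \cite{KB}. Stoyanov has used that estimate, and linearization along leaves, in his work on transfer operators \cite{Sto1,Sto2}. Linearizing coordinates go back to Katok and Lewis \cite{KL}, and their link with $d\alpha$ through the Kanai connection is explained in \cite{GRH2}. Comparing quadrilaterals which share a side is an idea from \cite{FL}, credited there to Disheng Xu. Our contribution is the shortcut above, together with the remark that passing to the Reeb flow avoids the loss in Journ\'e's lemma at integer exponents. We also include a one-page proof of the case of that lemma which we need. The argument therefore rests only on textbook hyperbolic dynamics and on Whitney's extension theorem.

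\subsection{Preliminaries}

Throughout, \emph{smooth} means $\cC^\infty$, and manifolds are smooth and Riemannian. Let $\Phi=(\Phi^t)_{t\in\R}$ be a $\cC^k$ flow, $2\le k\le\infty$, on a $3$-manifold $M$, with vector field $X$. A compact invariant set $\Lambda$ without fixed points is \emph{hyperbolic} if there is a continuous invariant splitting into lines $T_\Lambda M=E^s\oplus\R X\oplus E^u$ such that $\|D\Phi^t|_{E^s}\|$ and $\|D\Phi^{-t}|_{E^u}\|$ are $O(\lambda^t)$ for $t\ge0$, where $\lambda\in(0,1)$. A \emph{basic set} of an Axiom A flow is a hyperbolic set which is transitive and locally maximal, and in which periodic points are dense.

\begin{defi}[Orbit equivalence]
An \emph{orbit equivalence} between $\Phi_1|_{\Lambda_1}$ and $\Phi_2|_{\Lambda_2}$ is a homeomorphism $\Psi_0\colon\Lambda_1\to\Lambda_2$ such that $\Psi_0(\Phi_1^tx)=\Phi_2^{\theta(x,t)}(\Psi_0x)$, where $\theta$ is continuous and each $\theta(x,\cdot)$ is an increasing homeomorphism of $\R$ fixing $0$. It is \emph{iso-length-spectral} if it preserves the prime periods of closed orbits, and it is a \emph{conjugacy} if $\theta(x,t)\equiv t$.
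\end{defi}

\begin{defi}[Adapted contact form]
A smooth one-form $\alpha$ on $M$ is a \emph{contact form} if $\alpha\wedge d\alpha$ vanishes nowhere. Following \cite{FL}, it is \emph{adapted} to $\Lambda$ if $\alpha(X)=1$ on $\Lambda$, and $X\in\ker d\alpha$ along the weak stable and weak unstable manifolds of $\Lambda$.
\end{defi}

For $x\in\Lambda$, let $\W^s_\eps(x)$ be the set of $y\in M$ such that $d(\Phi^tx,\Phi^ty)$ is at most $\eps$ for $t\ge0$ and tends to $0$ as $t\to+\infty$. Define $\W^u_\eps(x)$ by reversing time. We use the following classical facts, where $\eps>0$ is small (see \cite{KH,FH}).

\begin{enumerate}[(H1)]
\item \emph{Stable manifolds.} If $\Lambda$ is hyperbolic, the sets $\W^s_\eps(x)$ are neighborhoods of $x$ in $\cC^k$ arcs of uniform size, tangent to $E^s(x)$ at $x$. These arcs depend continuously on $x$ in the $\cC^k$ topology, and $D\Phi^t$ contracts their tangent vectors at a uniform exponential rate. The same holds for $\W^u_\eps(x)$ with time reversed.
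\item \emph{Local product structure.} If $\Lambda$ is a basic set and $y,z\in\Lambda$ are close enough, there is a unique pair $(p,\Delta)\in\Lambda\times[-\eps,\eps]$ such that
\[
p\in\W^u_\eps(y)\quad\text{and}\quad\Phi^\Delta(p)\in\W^s_\eps(z).
\]
It depends continuously on $(y,z)$. We call $\Delta=\Delta(y,z)$ the \emph{temporal displacement}.
\item \emph{H\"older orbit equivalences.} An orbit equivalence between hyperbolic sets can be replaced by a H\"older continuous one which pairs the same orbits \cite[Theorem 19.1.5]{KH}.
\item \emph{Liv\v{s}ic's theorem.} If a H\"older function $g$ on a basic set has zero integral over each closed orbit, then $\int_0^tg(\Phi^\tau x)\,d\tau=G(\Phi^tx)-G(x)$ for some continuous function $G$ \cite[\S19.2]{KH}.
\end{enumerate}

A map defined on a compact set is $\cC^k$ \emph{in Whitney sense} if it has a $\cC^k$ extension to a neighborhood. Extensions will come from the following criterion.

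\begin{theorem}[Whitney \cite{Wh}]\label{whitney}
Suppose that a formal power series centered at $x$ is given for each point $x$ of a compact set $K\subset\R^2$, and let $P_x^n$ be its truncation at degree $n$. Assume that for every $n$ and every multi-index $|\mu|\le n$,
\[
\partial^\mu(P_x^n-P_y^n)(x)=o\big(|x-y|^{n-|\mu|}\big)
\]
uniformly as $|x-y|\to0$ in $K$. Then these series are the Taylor series of a smooth function on $\R^2$.
\end{theorem}

\subsection{Rigidity of contact Axiom A flows}

We prove the following statement.

\begin{theoalph}[Periods determine the smooth conjugacy class]\label{main}
Let $k\ge2$. For $i=1,2$, let $\Lambda_i$ be a basic set of a $\cC^k$ Axiom A flow $\Phi_i$ on a $3$-manifold $M_i$, and let $\alpha_i$ be a smooth contact form adapted to $\Lambda_i$. Suppose that there is an iso-length-spectral orbit equivalence $\Psi_0\colon\Lambda_1\to\Lambda_2$. Then there is a smooth diffeomorphism $\Psi$ between neighborhoods of $\Lambda_1$ and $\Lambda_2$, with $\Psi(\Lambda_1)=\Lambda_2$, such that
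\begin{enumerate}
\item $\Psi\circ\Phi_1^t(x)=\Phi_2^t\circ\Psi(x)$ for all $(x,t)\in\Lambda_1\times\R$;
\item $\Psi^*\alpha_2=\alpha_1$ at every point of $\Lambda_1$.
\end{enumerate}
In particular, $\Psi|_{\Lambda_1}$ is H\"older continuous and $\cC^k$ in Whitney sense.
\end{theoalph}

\begin{remark}
This contains \cite[Theorem A]{FL}, where $\Psi_0$ is also assumed to be differentiable along orbits, and where the regularity obtained is $\cC^k$. The conjugacy can be smoother than the flows because, on $\Lambda_i$, the flow $\Phi_i$ coincides with the Reeb flow of $\alpha_i$. We do not revisit the applications to billiards given in \cite{FL}.
\end{remark}

\section{Smooth conjugacy on basic sets}

\subsection{Synchronization of the flows}

The first step is classical (see \cite[Theorem 19.2.9]{KH}).

\begin{prop}\label{sync}
Under the assumptions of Theorem \ref{main}, there is a conjugacy $\Psi\colon\Lambda_1\to\Lambda_2$.
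\end{prop}

\begin{proof}
By (H3) we may take $\Psi_0$ H\"older. Then $c(x,t):=\theta(x,t)-t$ is H\"older in $x$, satisfies $c(x,t+\tau)=c(x,t)+c(\Phi_1^tx,\tau)$, and vanishes when $\Phi_1^tx=x$. With $b(x):=\int_0^1c(x,\tau)\,d\tau$, we have
\[
\int_0^tc(\Phi_1^\tau x,1)\,d\tau=c(x,t)+b(\Phi_1^tx)-b(x).
\]
Hence (H4) applies to $c(\cdot,1)$, and $c(x,t)=\chi(\Phi_1^tx)-\chi(x)$ with $\chi$ continuous. The continuous map $\Psi(x):=\Phi_2^{-\chi(x)}(\Psi_0x)$ satisfies $\Psi\circ\Phi_1^t=\Phi_2^t\circ\Psi$. It pairs the same orbits as $\Psi_0$, and paired orbits have equal periods. So $\Psi$ is bijective, and it is a homeomorphism by compactness.
\end{proof}

We fix this conjugacy $\Psi$, and show that it has the extension required in Theorem~\ref{main}. When a statement concerns a single flow, we drop the index $i$.

\subsection{Reduction to Reeb flows}

Let $R$ be the Reeb field of $\alpha$, that is, the smooth vector field defined by $\alpha(R)=1$ and $\imath_Rd\alpha=0$. Since $\alpha$ is adapted, $X=R$ on $\Lambda$.

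Suppose first that $\Lambda_1$, and hence $\Lambda_2$, is a single closed orbit. Then $\Psi$ is a diffeomorphism of smooth circles which sends $R_1$ to $R_2$. The plane bundles $\ker\alpha_i|_{\Lambda_i}$ are transverse to these circles, and they are trivial because $d\alpha_i$ orients them. By the tubular neighborhood theorem, $\Psi$ extends to a diffeomorphism which sends $\ker\alpha_1$ to $\ker\alpha_2$ along $\Lambda_1$. This proves Theorem \ref{main} in that case. \emph{From now on, the basic sets are not closed orbits.}

\begin{lemma}\label{perfect}
For each small $\eps>0$ there is $\eps'>0$ such that, for all $x\in\Lambda$ and $*=s,u$, the set $\W^*_\eps(x)\cap\Lambda$ contains a point at distance at least $\eps'$ from $x$.
\end{lemma}

\begin{proof}
By symmetry we may take $*=s$. Suppose that $x$ is isolated in $\W^s_\eps(x)\cap\Lambda$. By (H2), every point of $\Lambda$ near $x$ is then backward asymptotic to the orbit of $x$, so all periodic points near $x$ lie on one closed orbit. By density of periodic points this orbit has interior in $\Lambda$, and by transitivity it equals $\Lambda$, which we have excluded.

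Thus there is $y\neq x$ in $\W^s_\eps(x)\cap\Lambda$, as close to $x$ as we wish. For $x'\in\Lambda$ near $x$, (H2) applied to $(y,x')$ gives a point of $\W^s_\eps(x')\cap\Lambda$ near $y$. Compactness of $\Lambda$ yields a uniform $\eps'$.
\end{proof}

Multiply $R$ by a compactly supported smooth function equal to $1$ near $\Lambda$, and let $\widehat\Phi$ be the resulting smooth flow. The maps $\widehat\Phi^t$ and $\Phi^t$ agree on $\Lambda$. By Lemma \ref{perfect}, $\Lambda$ accumulates at each of its points along all three directions $E^s,\R X,E^u$, so their differentials also agree on $\Lambda$. Therefore $\Lambda$ is hyperbolic for $\widehat\Phi$, and (H1) holds for $\widehat\Phi$ with $k=\infty$. Property (H2) and Lemma \ref{perfect} involve only the restriction of the flow to $\Lambda$, so they remain true.

\emph{We replace each $\Phi_i$ by $\widehat\Phi_i$.} Now $\Phi$ is smooth and preserves $\alpha$ near $\Lambda$. Vectors tangent to local stable or unstable leaves are contracted in one time direction, so $\alpha$ vanishes on them. In particular $\ker\alpha=E^s\oplus E^u$ on $\Lambda$, and the contact condition gives $C>0$ such that
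\begin{equation}\label{nondeg}
|v|\,|w|\le C\,|d\alpha(v,w)|,\qquad x\in\Lambda,\ v\in E^s(x),\ w\in E^u(x).
\end{equation}

\subsection{Linearizing coordinates}

In the sequel, ``small'' always refers to a threshold independent of the base point. The next lemma is the non-stationary linearization of \cite{KL}.

\begin{lemma}\label{lin}
For $x\in\Lambda$ and $*=s,u$, there is a smooth parametrization $\gamma^*_x$ of the local leaf of $x$ by the small vectors of $E^*(x)$, such that $\gamma_x^*(0)=x$, $D\gamma_x^*(0)=\mathrm{id}$, the derivatives of each order are bounded uniformly in $x$, and
\begin{equation}\label{equiv}
\Phi^t(\gamma^*_x(v))=\gamma^*_{\Phi^tx}(D\Phi^tv)
\end{equation}
for small $v$, where $t\ge0$ if $*=s$ and $t\le0$ if $*=u$.
\end{lemma}

\begin{proof}
Take $*=s$. Let $e_x$ be the arclength parametrization of the leaf by small vectors of $E^s(x)$, and set
\[
f_x^t:=e_{\Phi^tx}^{-1}\circ\Phi^t\circ e_x,\qquad\ell_x^t:=D\Phi^t|_{E^s(x)},\qquad H_x^t:=(\ell_x^t)^{-1}\circ f_x^t.
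\]
For integers $n\ge1$, the chain rule gives
\[
\log(H_x^n)'=\sum_{j=0}^{n-1}\big(\log(H^1_{\Phi^jx})'\big)\circ f_x^j,
\]
where the functions $\log(H_y^1)'$ vanish at $0$ and have uniformly bounded derivatives. By (H1), $f_x^j=O(\lambda^j)$ in the $\cC^0$ norm, for some $\lambda<1$. If this bound holds in $\cC^m$, then the series converges in $\cC^m$. So $H_x^n$ converges in $\cC^{m+1}$, and $f_x^j=\ell_x^jH_x^j$ is $O(\lambda^j)$ in $\cC^{m+1}$. By induction, $H_x^n$ converges in every $\cC^m$ norm, uniformly in $x$, to a map $H_x$ with $H_x(0)=0$ and $H_x'(0)=1$.

For $\tau\in[0,1]$ we have $H_y^\tau(v)=v+O(|v|^2)$, whence $H_x^{n+\tau}-H_x^n=O(\lambda^n)$. We may thus let $T\to+\infty$ through real values in $H^T_{\Phi^tx}\circ f_x^t=\ell_x^t\circ H_x^{T+t}$, and we get $H_{\Phi^tx}\circ f_x^t=\ell_x^t\circ H_x$. Take $\gamma_x^s:=e_x\circ H_x^{-1}$.
\end{proof}

Let $K_x^*:=(\gamma_x^*)^{-1}(\Lambda)\subset E^*(x)$. These sets have points at every scale: there is $\kappa>0$ such that
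\begin{equation}\label{scales}
K_x^*\cap\{\kappa r\le|v|\le r\}\neq\emptyset\qquad\text{for all $x\in\Lambda$ and all small $r>0$.}
\end{equation}
Indeed, Lemma \ref{perfect} gives this for one small value $r=r_1$. For $r<r_1$ and $*=s$, choose $t>0$ with $\|D\Phi^t|_{E^s(\Phi^{-t}x)}\|=r/r_1$, and apply \eqref{equiv} at $\Phi^{-t}x$. The case $*=u$ is symmetric.

\subsection{Temporal displacements of thin quadrilaterals}

For small $v\in K_x^s$ and $w\in K_x^u$, we write $\Delta_x(v,w):=\Delta(\gamma_x^s(v),\gamma_x^u(w))$.

\begin{lemma}\label{thin}
Fix $x\in\Lambda$ and a small vector $v\in K_x^s\setminus\{0\}$. Then
\[
\frac{\Delta_x(v,w)}{d\alpha(v,w)}\longrightarrow1\qquad\text{as $w\to0$ in $K_x^u\setminus\{0\}$.}
\]
\end{lemma}

\begin{proof}
We first consider quadrilaterals with equal sides, and claim that, uniformly in $x$,
\begin{equation}\label{square}
\Delta_x(v,w)=d\alpha(v,w)+o(r^2)\qquad\text{when }|v|=|w|=r\to0.
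\end{equation}
Let $y=\gamma_x^s(v)$ and $z=\gamma_x^u(w)$, and let $(p,\Delta)$ be given by (H2). Consider the loop
\[
\Gamma\colon\quad x\xrightarrow{\ s\ }y\xrightarrow{\ u\ }p\xrightarrow{\text{ flow }}\Phi^\Delta(p)\xrightarrow{\ s\ }z\xrightarrow{\ u\ }x.
\]
Since $\alpha$ vanishes on local leaves and $\alpha(X)=1$, we have $\int_\Gamma\alpha=\Delta$.

Work in the exponential chart at $x$. The five arcs shrink to $x$ as $r\to0$, so by (H1) their directions are within $o(1)$ of $E^s(x)$, $E^u(x)$ or $\R X(x)$, according to their type. Their displacement vectors add up to zero, and the first and the last are $v+o(r)$ and $-w+o(r)$. As the three directions are uniformly independent, the other displacements are $w+o(r)$, $o(r)$ and $-v+o(r)$. After dilation by $1/r$, the loop $\Gamma$ is therefore $o(1)$-close, arc by arc in the $\cC^1$ sense, to the boundary of the parallelogram spanned by $v/r$ and $w/r$. Now expand the coefficients of $\alpha$ to first order at $x$ and integrate over $\Gamma$. The constant part contributes $0$, the linear part contributes $d\alpha(v,w)+o(r^2)$ by Stokes' formula on the parallelogram, and the remainder contributes $o(r^2)$. This proves \eqref{square}.

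Now fix $v$, let $0<|w|<|v|$, and put $v_t=D\Phi^tv$ and $w_t=D\Phi^tw$. Let $T>0$ be the first time at which $|v_T|=|w_T|$, and call this length $r$. For $0\le t\le T$, both vectors are small, since $|w_t|\le|v_t|\le C|v|$. By uniqueness in (H2), the function $t\mapsto\Delta(\Phi^ty,\Phi^tz)$ is locally constant as long as the two points stay close. With \eqref{equiv} and the invariance of $d\alpha$, this gives
\[
\Delta_x(v,w)=\Delta_{\Phi^Tx}(v_T,w_T),\qquad d\alpha(v,w)=d\alpha(v_T,w_T).
\]
By \eqref{nondeg}, we have $r^2\le C|d\alpha(v,w)|$. Hence $r\to0$ as $w\to0$, and \eqref{square}, applied at $\Phi^Tx$, yields $\Delta_x(v,w)=(1+o(1))\,d\alpha(v,w)$.
\end{proof}

\subsection{Linearity of the conjugacy along leaves}

\begin{prop}\label{linear}
For $x\in\Lambda_1$ and $*=s,u$, there is a linear isomorphism $L_x^*\colon E^*(x)\to E^*(\Psi x)$, with norm bounded uniformly in $x$, such that
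\[
\Psi(\gamma_x^*(v))=\gamma^*_{\Psi x}(L_x^*v)\qquad\text{for all small }v\in K_x^*.
\]
\end{prop}

\begin{proof}
As $\Psi$ is a uniformly continuous conjugacy, for each $\eps>0$ there is $\delta>0$ such that $\Psi(\W_\delta^*(x)\cap\Lambda_1)\subset\W_\eps^*(\Psi x)$ for all $x$. So $h^*:=(\gamma^*_{\Psi x})^{-1}\circ\Psi\circ\gamma_x^*$ maps the small vectors of $K_x^*$ injectively into $K^*_{\Psi x}$, and $h^*(v)\to h^*(0)=0$ as $v\to0$, uniformly in $x$. By uniqueness in (H2),
\[
\Delta_{\Psi x}(h^s(v),h^u(w))=\Delta_x(v,w).
\]
Identify the stable and unstable lines at $x$ and at $\Psi x$ with $\R$, in such a way that $d\alpha_i(v,w)=vw$. Fix a small $v\in K_x^s\setminus\{0\}$, and let $w\to0$ in $K_x^u\setminus\{0\}$, which is possible by \eqref{scales}. Lemma \ref{thin}, applied to both flows, gives $h^s(v)h^u(w)/(vw)\to1$, that is,
\[
\frac{h^s(v)}{v}=\lim_{w\to0}\frac{w}{h^u(w)}.
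\]
The left-hand side is nonzero and the right-hand side is independent of $v$. Hence $h^s$ is the restriction of a linear isomorphism $L_x^s$. To bound $\|L_x^s\|$, evaluate it at a vector given by \eqref{scales} for one fixed small $r$. The case $*=u$ follows by reversing time and the signs of the $\alpha_i$.
\end{proof}

\subsection{Smoothness of the conjugacy}

Embed $M_2$ in some $\R^N$. Fix $x_0\in\Lambda_1$ and a small smooth disk $D$ through $x_0$, transverse to the flow, which we identify with an open subset of $\R^2$. Let $K:=\Lambda_1\cap D$, and let $f\colon K\to\R$ be one of the $N$ coordinates of $\Psi|_K$.

For $x\in K$ near $x_0$, project $\gamma_x^s$ and $\gamma_x^u$ to $D$ along the flow. This gives two curves $v\mapsto\Phi_1^{\tau(v)}(\gamma_x^*(v))$, which we call the \emph{$s$-curve} and the \emph{$u$-curve} of $x$. By the implicit function theorem, $\tau$ is smooth, with uniform bounds. Near $x_0$, the following properties hold.

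\begin{enumerate}[(i)]
\item The curves are regular, with uniformly bounded derivatives of each order. The directions at $x$ of the two curves of $x$ are transverse and depend continuously on $x$.
\item If $y,z\in K$ are close, the $u$-curve of $y$ meets the $s$-curve of $z$ at a nearby point of $K$. This is (H2).
\item For each small $r$, both curves of $x$ contain a point of $K$ whose distance to $x$ is uniformly comparable to $r$. This is \eqref{scales}.
\item On each curve, $f$ agrees at the points of $K$ with a smooth function whose derivatives of each order are uniformly bounded. Indeed, by Proposition \ref{linear}, $\Psi$ is given there by $v\mapsto\Phi_2^{\tau(v)}(\gamma^*_{\Psi x}(L_x^*v))$.
\end{enumerate}

The next statement uses only (i)--(iv). It is a case of the Journ\'e lemma of \cite{NT}. We prove it by combining Journ\'e's interpolation on grids \cite{J} with an iteration over scales in the manner of Campanato \cite{Cam}.

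\begin{prop}\label{journe}
Near $x_0$, the function $f$ is the restriction to $K$ of a smooth function on $D$.
\end{prop}

\begin{proof}
Fix $n\ge1$ and put $a:=n+\frac12$. Let $x$ range over a small compact neighborhood of $x_0$ in $K$. Constants $C$, and terms $o(\cdot)$ as $r\to0$, may depend on $n$ but are uniform in $x$. Take affine coordinates $(\xi,\eta)$ centered at $x$, with unit basis vectors tangent to the $s$-curve and to the $u$-curve of $x$. Write $|g|_r$ for the supremum of $|g|$ on $K\cap[-r,r]^2$, and $\|P\|$ for the largest modulus of a coefficient of a polynomial $P$. By (i), within $[-r,r]^2$, the $s$-curves of points of this square are graphs over $\xi$, and their $u$-curves are graphs over $\eta$, all with slopes $o(1)$.

\smallskip
\emph{Step 1: interpolation at scale $r$.} Using (iii) at $n+1$ scales in geometric progression, choose points of $K$ on the $s$-curve of $x$ whose abscissas $\xi_0,\dots,\xi_n\in[-\frac r2,\frac r2]$ are at least $r/C$ apart. Choose points on the $u$-curve of $x$, with ordinates $\eta_0,\dots,\eta_n$, in the same way. By (ii), the $u$-curves of the former meet the $s$-curves of the latter at points
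\[
z_{ij}=(\xi_i,\eta_j)+o(r)\in K.
\]
Let $A_i(\xi)$ and $B_j(\eta)$ be the Lagrange basis polynomials for the nodes $(\xi_i)$ and $(\eta_j)$. Given a polynomial $P$ of degree at most $n$, set
\[
g:=f-P,\qquad I(\xi,\eta):=\sum_{i,j}g(z_{ij})A_i(\xi)B_j(\eta).
\]
Since the nodes are separated,
\begin{equation}\label{coef}
\text{the coefficients of total degree $d$ of $I$ are bounded by }Cr^{-d}|g|_r.
\end{equation}

Let $y=(\xi,\eta)\in K\cap[-\frac r2,\frac r2]^2$. Its $u$-curve meets the $j$-th $s$-curve of the grid at a point $y_j=(\xi,\eta_j)+o(r)\in K$. By (i) and (iv), along each curve $g$ extends to a function whose $(n+1)$-th derivative is bounded by $S:=C(1+\|P\|)$. Lagrange's formula in one variable, first on the $u$-curve of $y$ and then on the $j$-th $s$-curve, gives
\begin{align*}
g(y)&=\sum_j\big(B_j(\eta)+o(1)\big)\,g(y_j)+O(Sr^{n+1}),\\
g(y_j)&=\sum_i\big(A_i(\xi)+o(1)\big)\,g(z_{ij})+O(Sr^{n+1}).
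\end{align*}
Hence $|g-I|_{r/2}\le o(1)|g|_r+CSr^{n+1}$. Let $Q$ be the part of $I$ of total degree at most $n$. By \eqref{coef}, for $0<\sigma\le\frac12$ we have $|I-Q|_{\sigma r}\le C\sigma^{n+1}|g|_r$. Fix $\sigma$, and then $r_0\le1$, so small that $C\sigma^{n+1}+o(1)\le\sigma^a$ for $r\le r_0$. We obtain
\begin{equation}\label{improve}
|f-P-Q|_{\sigma r}\le\sigma^a|f-P|_r+C(1+\|P\|)\,r^{n+1},\qquad r\le r_0.
\end{equation}

\smallskip
\emph{Step 2: iteration.} Put $r_m:=\sigma^mr_0$, $P_0:=0$ and $P_{m+1}:=P_m+Q_m$, where $Q_m$ is given by Step 1 for $P=P_m$ and $r=r_m$. Let $\delta_m:=r_m^{-a}|f-P_m|_{r_m}$. By \eqref{improve} and \eqref{coef},
\[
\delta_{m+1}\le\delta_m+Cr_m^{1/2}(1+\|P_m\|),\qquad\|P_{m+1}\|\le\|P_m\|+Cr_m^{1/2}\delta_m.
\]
So $1+\delta_m+\|P_m\|$ grows at step $m$ by a factor at most $1+Cr_m^{1/2}$, and it stays bounded. By \eqref{coef} again, the coefficients of degree $d$ of $Q_m$ are $O(r_m^{a-d})$. Summing geometric series, we see that $P_m$ converges to a polynomial $P_x^n$ of degree at most $n$, with $|P_x^n-P_m|_{r_m}\le Cr_m^a$. Therefore
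\begin{equation}\label{taylor}
|f(y)-P_x^n(y)|\le C|y-x|^{a},\qquad y\in K\cap[-r_0,r_0]^2.
\end{equation}

\smallskip
\emph{Step 3: Whitney's conditions.} For small $r$, the coefficients of degree $d$ of any polynomial $P$ of degree at most $n$ are bounded by $Cr^{-d}|P|_r$. Indeed, after dilation by $1/r$, Lagrange's formula bounds the coefficients in terms of the values on the product grid, and such a bound persists when the grid points move by $o(1)$ to the points $z_{ij}/r$.

Apply this to $P_x^n-P_y^n$, with $r=|x-y|$. By \eqref{taylor}, we get
\[
|\partial^\mu(P_x^n-P_y^n)(x)|\le C|x-y|^{a-|\mu|},\qquad|\mu|\le n.
\]
Apply it also to the difference between $P_x^n$ and the truncation of $P_x^{n+1}$ at degree $n$. By \eqref{taylor}, the coefficients of this difference are $O(r^{1/2})$ for all small $r$, so they vanish. Thus the $P_x^n$ are the truncations of one formal series, with constant term $f(x)$, and Theorem \ref{whitney} applies.
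\end{proof}

\subsection{The contact forms: end of the proof of Theorem \ref{main}}

Let $\pi$ be a smooth retraction onto $M_2$ of a neighborhood of $M_2$ in $\R^N$. By Proposition \ref{journe}, $\Psi|_K$ extends near $x_0$ to a smooth map $F\colon D\to\R^N$. Then
\[
\Phi_1^t(y)\longmapsto\Phi_2^t\big(\pi(F(y))\big),\qquad y\in D\text{ near }x_0,\ |t|\text{ small},
\]
is a smooth extension of $\Psi$ to a neighborhood of $x_0$ in $M_1$. We average these local extensions in $\R^N$ with a partition of unity, and compose with $\pi$. This gives a smooth extension to a neighborhood of $\Lambda_1$, still denoted by $\Psi$. It satisfies (1), because the flows have not been modified on the basic sets.

Let $x\in\Lambda_1$. Differentiating (1) in $t$ gives $D\Psi(x)X_1(x)=X_2(\Psi x)$. Since $0$ is not isolated in $K_x^*$, Proposition \ref{linear} gives $D\Psi(x)|_{E^*(x)}=L_x^*$ for $*=s,u$. Hence $D\Psi(x)$ is invertible. As $\Psi$ is injective on the compact set $\Lambda_1$, it is a diffeomorphism from a neighborhood of $\Lambda_1$ onto a neighborhood of $\Lambda_2$. Finally, $\Psi^*\alpha_2$ and $\alpha_1$ both vanish on $E^s(x)\oplus E^u(x)$, and both take the value $1$ on $X_1(x)$. They are therefore equal at $x$, which proves (2).\qed

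\end{document}
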